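# Hardness of Maximum Likelihood Learning of Linear Structural Equation Models

Claude

*Autonomous unpublished manuscript*

**Abstract.** A linear structural equation model (SEM) writes each of $p$ Gaussian variables as a linear function of its parents in a given directed graph, plus noise. If the graph is acyclic and the noise terms are independent, maximum likelihood estimation amounts to $p$ regressions. With feedback loops or correlated noise the likelihood is not concave, and the methods in use only seek stationary points. To our knowledge, it was open whether these models can be fitted efficiently, even approximately.

We determine the approximability of models with feedback and independent noise. For every $\varepsilon>0$, it is NP-hard to distinguish data that the model fits perfectly from data on which every choice of parameters loses $(\frac12-\varepsilon)p$ in log-likelihood per sample. This holds for graphs of bounded degree and well-conditioned data. A randomized polynomial-time algorithm always comes within $p/2$ of the optimum, so the constant $\frac12$ is exact. With correlated noise no such guarantee is possible, even without directed edges.

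Our starting point is the idea that Grigorescu, Juba, Wimmer and Xie used for determinantal point processes: by Hadamard's inequality, a likelihood can measure the quality of a vector coloring. We build coloring instances in which every solution is essentially no better than a random one unless it encodes a good discrete labeling. We then realize these instances as SEMs with very few extra variables.

## 1 Introduction

Let $G$ be a directed graph on $[p]=\{1,\dots,p\}$. A *linear structural equation model* on $G$ describes a random vector $X$ by
$$X=BX+\epsilon,\qquad \epsilon\sim N(0,\Omega),$$
where $B_{ij}$ may be nonzero only if $j\to i$ is an edge. These models go back to Wright's path analysis [Wri21] and Haavelmo's simultaneous equations [Haa43], and they are a standard tool in the social sciences and in causal inference [Bol89]. Directed cycles represent feedback, as between price and quantity. Structural vector autoregressions with zero restrictions have the same likelihood once the lags are regressed out [RWZ10].

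**Maximum likelihood estimation.** The analyst supplies the graph, and the task is to estimate $B$ and $\Omega$. For acyclic $G$ and diagonal $\Omega$, least squares does this exactly. Cycles put a factor $|\det(I-B)|$ into the likelihood, which couples the equations. Correlated errors couple them too, and the likelihood can then have several local maxima [DR04]. The available algorithms improve one block of parameters at a time [CDR07, DER09, DFW19] and give no bound on the distance to the optimum.

### 1.1 Our results

Define the *deficit* of a model to be the amount by which its log-likelihood per sample falls short of that of the best unrestricted Gaussian.

**Theorem 1 (Informal statement of the Main Theorem).** *For SEMs with feedback and independent errors, it is NP-hard to distinguish optimal deficit $0$ from optimal deficit at least $(\frac12-\varepsilon)p$.*

**Remark 1.** A change of units shifts the log-likelihood by a constant but preserves the deficit. Additive error is therefore the natural measure. Theorem 1 also excludes every multiplicative approximation of the deficit.

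The hardness persists when the graph is correct and samples are plentiful (Corollary 1). The next result shows that Theorem 1 cannot be improved.

**Theorem 2 (Informal statement of the approximation algorithm).** *For every directed graph, a randomized polynomial-time algorithm finds parameters whose deficit is within $p/2$ of the optimum.*

Theorem 2 needs independent errors. In a *covariance graph model*, $B=0$ and $\Omega$ has prescribed zeros. This is the simplest SEM with correlated errors.

**Theorem 3 (Informal statement for correlated errors).** *For covariance graph models, it is NP-hard to approximate the optimal deficit within any constant factor, even with an additional additive error of any fixed power of $p$.*

### 1.2 Our approach and techniques

Grigorescu, Juba, Wimmer and Xie [GJWX22] proved that maximum likelihood learning of determinantal point processes (DPPs) is NP-hard. In their argument, an optimality condition fixes the lengths of certain vectors. Hadamard's inequality then bounds the likelihood, with equality only when the vectors form a perfect *vector coloring*. Finally, a nearly perfect vector coloring is decoded into a discrete one.

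The same plan applies to SEMs. View the residual of equation $i$ as a vector, with covariance as the inner product. Optimality forces it to have unit length, and the graph confines it to a subspace, which we call its *list*. The deficit is minus the logarithm of the volume spanned by the residuals. Fitting the model is thus a list vector coloring problem in which all vectors should be orthogonal.

Three further steps are needed to reach the exact constant.

1. The squared volume of $n$ random unit vectors in $\mathbb R^n$ is about $e^{-n}$. We must show that no coloring does much better, although a vector may superpose many discrete colors. We attach random orthonormal bases to the sets of Feige's partition systems [Fei98]. A swapping argument bounds the gain over random vectors by the success probability of a labeling read off from the coloring.
2. The bound must hold for all colorings at once. The regularized log-volume is close to a sum of local terms, so a fixed finite collection of bases suffices. This also makes the reduction deterministic.
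3. A graph can only forbid coefficients, whereas our lists are general subspaces. We impose linear constraints through auxiliary variables with large loadings. Many equations share each auxiliary variable, so the number of variables barely grows.

$$\text{Label Cover}\ \longrightarrow\ \text{partition system}\ \longrightarrow\ \text{list vector coloring}\ \longrightarrow\ \text{SEM}$$

*Figure 1: The sequence of reductions.*

**Algorithmic results.** Theorem 2 combines known tools with the volume formulation. We adapt the relaxation of Nikolov and Singh [NS16] from finite sets to subspaces and bound its gap by Gurvits's inequality [Gur08]. We round it with the recent approximation scheme of Chen and Liu for mixed discriminants [CL26].

### 1.3 Related work

**Learning SEMs.** The closest work on our problem is that of Drton, Fox and Wang [DFW19], who give a block-coordinate method for cyclic models. Améndola et al. [ADD+20] study their structure learning. Searching over graphs is NP-hard already in the acyclic case [Chi96], but here the graph is given. Dörfler et al. [DZBL24] prove hardness of exact identification questions for models with correlated errors. We know of no earlier hardness of approximation result for the likelihood of a given graph.

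**Determinant maximization.** Choosing $k$ vectors of largest volume from a finite set is NP-hard to approximate within $c^k$ for a small constant $c>1$ [CM13, DEFM15]. The reduction of Çivril and Magdon-Ismail [CM13] also starts from Label Cover. For finite sets with partition constraints, $e^{O(k)}$-approximation algorithms were found recently [BX26, SV26]. The hardness results do not transfer directly to SEMs, where any vector of a subspace may be chosen. Our analysis uses the leave-one-out resolvent method of random matrix theory, which goes back to [MP67].

**Vector coloring problems.** Peeters [Pee96] proved NP-hardness of finding low-dimensional orthogonal representations. Chawin and Haviv [CH23, CH25] obtained gap versions using line digraphs. The decoding step in Section 7 is their idea.

### 1.4 Organization of the paper

Section 2 defines the problem, states the Main Theorem, and derives it from results that are proved in Sections 3–6. Section 7 treats correlated errors, Section 8 gives the algorithm, and Section 9 lists open problems.

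## 2 Maximum likelihood learning of SEMs and our main hardness result

### 2.1 Preliminaries

Logarithms are natural. We write $\|\cdot\|$ for the Euclidean or operator norm and $\|\cdot\|_F$ for the Frobenius norm. The projection onto a set $C$ of coordinates is $P_C$.

**Random rotations.** If $R$ is Haar distributed on $SO(m)$ with $m\ge3$, then $\mathbb ER=0$, and $\mathbb E[R\Delta R^\top]=(\operatorname{tr}\Delta/m)I$ for symmetric $\Delta$. Rational matrices are dense in $SO(m)$, by the Cayley transform. We use the following concentration bound [Mec19, Theorem 5.17]. If $f$ is a function of independent Haar elements of $SO(m)$ that is $\lambda$-Lipschitz in the Euclidean norm of all their entries, then
$$\Pr[f\ge \mathbb Ef+s]\le \exp\big(-(m-2)s^2/(24\lambda^2)\big).\tag{1}$$

**Regularized volume.** For $\eta>0$ and a matrix $W$ with $n$ rows, put
$$F(W)=\tfrac1n\log\det(\eta^2I+WW^\top),\qquad K(W)=(I+\eta^{-2}WW^\top)^{-1}.$$

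**Lemma 1.**

- (a) $|F(W)-F(W')|\le\|W-W'\|_F/(\eta\sqrt n)$.
- (b) $\|K(W)-K(W')\|_F\le\|W-W'\|_F/\eta$.
- (c) *If $W'$ is $W$ with $r$ columns appended, then $K(W)-K(W')$ is positive semidefinite (PSD) with trace at most $r$.*

*Proof.* The singular value decomposition gives $\|K(W)W\|\le\eta/2$. The gradient of $nF$ is $2\eta^{-2}K(W)W$, which has Frobenius norm at most $\sqrt n/\eta$. This gives (a). Part (b) follows from
$$K(W)-K(W')=\eta^{-2}K(W)\big[(W'-W)W'^\top+W(W'-W)^\top\big]K(W').$$
In (c), the difference is PSD, with rank at most $r$ and norm at most 1. ∎

### 2.2 Maximum likelihood learning of SEMs

The input is a directed graph $G$ on $[p]$ and a rational positive definite matrix $S$, the second-moment matrix of the data. The model of $G$ consists of the covariance matrices
$$\Sigma=(I-B)^{-1}\Omega(I-B)^{-\top},$$
where $B$ respects $G$, $I-B$ is invertible, and $\Omega$ is diagonal and positive definite. The deficit of $\Sigma$ is
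$$\ell(\Sigma)=\tfrac12\big(\operatorname{tr}(\Sigma^{-1}S)-p-\log\det(\Sigma^{-1}S)\big).\tag{2}$$
It equals the Kullback–Leibler divergence $\mathrm{KL}(N(0,S)\,\|\,N(0,\Sigma))$. Let $\ell^*$ be its infimum over the model.

**Theorem 4 (Main).** *For every $\varepsilon>0$ there is a constant $C$ such that it is NP-hard to distinguish the following cases, even if all degrees of $G$ and the condition number of $S$ are at most $C$:*

- *YES: $S$ belongs to the model, so $\ell^*=0$.*
- *NO: $\ell^*\ge(\frac12-\varepsilon)p$.*

The reduction produces $S$ as $\Phi\Phi^\top$ with $\Phi$ rational. If $p=c_1^2+\dots+c_4^2$ with integers $c_s$, then $S$ is the second-moment matrix of the $4p$ points $2c_s\Phi e_j$. So the theorem also holds for explicit data sets.

**Corollary 1.** *Fix $\varepsilon>0$. Unless $\mathrm{NP}=\mathrm{RP}$, no polynomial-time algorithm can take $G$ and samples from a distribution $N(0,S)$ in its model and, with probability $2/3$, output parameters with $\ell(\Sigma)\le(\frac12-\varepsilon)p$.*

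*Proof.* Apply Theorem 4 with $\varepsilon/2$. Draw samples using $\Phi$, run the algorithm for its allotted time, and evaluate (2) at its output. A value below $(\frac12-\frac34\varepsilon)p$ appears with probability at least $2/3$ in the YES case, and never in the NO case. ∎

### 2.3 Proof of the Main Theorem: an outline

**Likelihood as a volume.** Call a matrix $A$ with rows $a_i^\top$ *feasible* if each $a_i$ is supported on $i$ and its parents and satisfies $a_i^\top Sa_i\le1$.

**Lemma 2.** $\ell^*=-\frac12\log\max\{\det(ASA^\top):A\text{ feasible}\}$. *If a feasible $A$ has nonzero diagonal and $ASA^\top=I$, then $S$ belongs to the model.*

**Label Cover.** An instance is a simple bipartite graph $(U,Y,\mathcal E)$ with a map $\pi_e:[L]\to[L']$ on each edge. Labels $a$ for $u$ and $b$ for $y$ satisfy $e=(u,y)$ if $\pi_e(a)=b$. The *value* is the largest fraction of edges satisfied by a labeling.

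**Lemma 3 ([Raz98, Fei98]).** *For every $\delta>0$ there are integers $D,L,L'$ and $k\ge1/\delta$ such that it is NP-hard to distinguish value $1$ from value at most $\delta$, on instances with all degrees in $U$ equal to $D$ and all degrees in $Y$ equal to $k$.*

**The lists.** Let $M\ge4$ be an even constant. Number the edges at each $y\in Y$ by $\iota(e)\in[k]$, and also fix an order of the edges at each $u\in U$. For $e=(u,y)$, define
$$\Gamma_y=\{y\}\times[k]^{L'}\times[M],\qquad \Gamma_{e,b}=\{(y,x,s)\in\Gamma_y:x_b=\iota(e)\},$$
$$C_{u,a}=\bigcup_{e\ni u}\Gamma_{e,\pi_e(a)},\qquad N_u=\bigcup_{y\sim u}\Gamma_y,\qquad \Gamma=\bigcup_y\Gamma_y.$$
For each $b$, the $k$ sets $\Gamma_{e,b}$ with $e\ni y$ partition $\Gamma_y$. The sizes are
$$h=|\Gamma_{e,b}|=k^{L'-1}M,\qquad m=|C_{u,a}|=Dh,\qquad n=|\Gamma|=h|\mathcal E|=m|U|.$$

Choose matrices $R_{u,a}\in SO(m)$. Let $Q_{u,a}$ be the $n\times m$ matrix that equals $R_{u,a}$ on the rows $C_{u,a}$ and is zero elsewhere. These rows are ordered by edge and then lexicographically. The $n$ lists are
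$$V_{u,j}=\operatorname{span}\{Q_{u,a}e_j:a\in[L]\}\subseteq\mathbb R^{N_u},\qquad u\in U,\ j\in[m].$$

**Theorem 5 (Completeness theorem).** *If a labeling $(a_u),(b_y)$ satisfies all edges, then the vectors $Q_{u,a_u}e_j\in V_{u,j}$ form an orthonormal basis of $\mathbb R^\Gamma$.*

*Proof.* Each $C_{u,a_u}$ is the union of the sets $\Gamma_{e,b_y}$ over $e=(u,y)$. Hence the sets $C_{u,a_u}$ partition $\Gamma$. ∎

**Superpositions of labels.** A *strategy* $\alpha$ assigns to each $(u,j)$ a vector $\alpha_{u,j}$ in the unit ball of $\mathbb R^L$. Let $W(\alpha)$ be the $n\times n$ matrix with columns $\sum_a\alpha_{u,j,a}Q_{u,a}e_j$. Its columns belonging to $u$ form the block
$$W_u=\sum_aQ_{u,a}\Delta_{u,a},\qquad \Delta_{u,a}=\operatorname{diag}(\alpha_{u,j,a})_{j\in[m]}.$$

**Theorem 6.** *For every $\varepsilon>0$ there are rational $\eta,\delta>0$ with the following property. If an instance from Lemma 3 has value at most $\delta$ and the $R_{u,a}$ are independent and Haar distributed, then $\mathbb EF(W(\alpha))\le-1+\varepsilon$ for every even $M\ge4$ and every fixed strategy $\alpha$.*

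A *$\rho$-coloring* is a choice of vectors $z_{u,j}$ of norm at most 1, each within distance $\rho$ of $V_{u,j}$. Its *volume* is the absolute value of their determinant.

**Theorem 7 (Soundness theorem).** *For every rational $\varepsilon\in(0,\frac12)$ there are constants $\delta,M$, a rational $\rho>0$, and a polynomial-time rule that picks each $R_{u,a}$ from a fixed finite set of rational matrices without zero entries, such that the following holds. If the instance has value at most $\delta$, then every $\rho$-coloring has volume at most $e^{-(1-10\varepsilon)n/2}$.*

**Theorem 8.** *From the lists of Theorem 7, for all large $n$, one can construct in polynomial time a graph $G$ and a matrix $S=\Phi\Phi^\top$ on $p\le(1+2\varepsilon)n$ variables, with degrees and condition number bounded in terms of $\varepsilon$, such that:*

- (a) *if the Label Cover instance has value 1, then $S$ belongs to the model;*
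- (b) *$e^{-\ell^*}$ is at most the largest volume of a $\rho$-coloring.*

These results imply Theorem 4. Value 1 gives a perfect fit. Value at most $\delta$ gives
$$\ell^*\ge\frac{(1-10\varepsilon)n}{2}\ge\Big(\frac12-6\varepsilon\Big)p,$$
and we rescale $\varepsilon$.

## 3 Structure of max-likelihood solutions – Proof of Lemma 2

Put $A=\Omega^{-1/2}(I-B)$ and $C=ASA^\top$. Then $\Sigma^{-1}=A^\top A$, and (2) becomes
$$\ell(\Sigma)=\frac12\sum_i(C_{ii}-1-\log C_{ii})-\frac12\log\frac{\det C}{\prod_iC_{ii}}.$$
The first sum is nonnegative, and the second term is nonnegative by Hadamard's inequality. Rescaling the rows of $A$ leaves the second term unchanged, and the first sum vanishes when all $C_{ii}=1$.

Up to the signs of its rows, every invertible $A$ with the allowed support and nonzero diagonal arises from some $(B,\Omega)$. Such matrices are dense among those with the allowed support. Scaling a row up to $C_{ii}=1$ does not decrease $\det C$, so the formula for $\ell^*$ follows. If $C=I$, then $\Sigma=S$. ∎

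## 4 Random bases lose a factor $e$ per vector – Proof of Theorem 6

### 4.1 Decoding a labeling

Fix $\alpha$. For $e=(u,y)$, define
$$\mu_{u,a}=\frac1m\operatorname{tr}\Delta_{u,a}^2,\qquad \mu_{e,b}=\sum_{a:\pi_e(a)=b}\mu_{u,a},\qquad \bar\mu_{y,b}=\frac1k\sum_{e'\ni y}\mu_{e',b}.$$
These are subprobability distributions on labels. Extend them to probability distributions, and independently draw the label of each $u$ from $\mu_u$ and the label of each $y$ from $\bar\mu_y$. Since the value is at most $\delta$,
$$\frac1{|\mathcal E|}\sum_{e=(u,y)}\ \sum_b\mu_{e,b}\,\bar\mu_{y,b}\le\delta.\tag{3}$$
Independence of the rotations gives
$$\mathbb E[W_uW_u^\top]=\sum_a\mu_{u,a}P_{C_{u,a}}=\sum_{e\ni u}\sum_b\mu_{e,b}P_{\Gamma_{e,b}}.\tag{4}$$

### 4.2 The swapping argument

For $T\subseteq U$, let $W_T$ consist of the blocks $W_v$ with $v\in T$, and put $K_T=K(W_T)$. The matrix $K_T$ measures which directions the vertices of $T$ leave uncovered. The next claim says that two parts of a partition are covered almost equally, unless the corresponding label is used heavily.

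**Claim 1.** *Let $e=(u,y)$ and $e'=(u',y)$ be edges, and let $T\subseteq U\setminus\{u\}$. For every $b$,*
$$\mathbb E\operatorname{tr}(P_{\Gamma_{e,b}}K_T)\le\mathbb E\operatorname{tr}(P_{\Gamma_{e',b}}K_T)+\frac h\eta\sqrt{2\mu_{e',b}}.$$

*Proof.* We may assume $e'\ne e$. Let $\sigma$ be the permutation matrix that exchanges the values $\iota(e)$ and $\iota(e')$ of the coordinate $x_b$ on $\Gamma_y$, and fixes everything else. It exchanges $\Gamma_{e,b}$ with $\Gamma_{e',b}$ and maps every other set $\Gamma_{f,b'}$ to itself.

Call $(v,a)$ *exceptional* if $v=u'$ and $\pi_{e'}(a)=b$. For $v\in T$ and nonexceptional $(v,a)$, the permutation $\sigma$ preserves $C_{v,a}$. It is even on this set because $M$ is even. Thus $\sigma Q_{v,a}$ has the same law as $Q_{v,a}$.

Obtain $W'$ from $W_T$ by replacing $Q_{v,a}$ with $\sigma Q_{v,a}$ for the exceptional pairs only. Then $W'$ has the law of $\sigma W_T$, and hence
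$$\mathbb E\operatorname{tr}(P_{\Gamma_{e,b}}K(W'))=\mathbb E\operatorname{tr}(P_{\Gamma_{e',b}}K_T).$$
The replacement moves only the rows in $\Gamma_{e',b}$ of the matrix $\sum_{a:\pi_{e'}(a)=b}Q_{u',a}\Delta_{u',a}$. By the calculation behind (4),
$$\mathbb E\|W_T-W'\|_F^2\le2h\mu_{e',b}.$$
The claim follows from Lemma 1(b), the identity $\|P_{\Gamma_{e,b}}\|_F=\sqrt h$, and Cauchy–Schwarz. ∎

Now let $T$ contain each vertex independently with probability $t$, independently of the rotations. Define
$$\gamma(t)=\frac1n\mathbb E\operatorname{tr}K_T,\qquad \psi(t)=\frac1n\sum_u\mathbb E\operatorname{tr}(W_u^\top K_{T\setminus u}W_u).$$

**Claim 2.** $\psi(t)\le 1-t+\gamma(1)+1/k+\sqrt{2\delta}/\eta$.

*Proof.* The block $W_u$ is independent of $K_{T\setminus u}$, so we may apply (4). Next average Claim 1 over the $k$ edges $e'\ni y$, whose sets $\Gamma_{e',b}$ partition $\Gamma_y$. With Cauchy–Schwarz, this gives
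$$\mathbb E\operatorname{tr}(W_u^\top K_{T\setminus u}W_u)\le\frac1k\mathbb E\operatorname{tr}(P_{N_u}K_{T\setminus u})+\frac{\sqrt2\,h}{\eta}\sum_{e=(u,y)}\Big(\sum_b\mu_{e,b}\bar\mu_{y,b}\Big)^{1/2}.$$
By Lemma 1(c), replacing $K_{T\setminus u}$ with $K_T$ on the right costs at most $m/k$. Sum over $u$, using $\sum_uP_{N_u}=kI$, the bound (3), and Jensen's inequality. The result is
$$\psi(t)\le\gamma(t)+1/k+\sqrt{2\delta}/\eta.$$
Finally, Lemma 1(c) gives $\gamma(t)\le\gamma(1)+1-t$. ∎

### 4.3 Integrating over $t$

Put $\Lambda=\eta^{-2}>1$ and
$$\varphi(t)=\tfrac1n\mathbb E\log\det(I+\Lambda W_TW_T^\top).$$
Then $\varphi(0)=0$ and $\mathbb EF(W(\alpha))=\varphi(1)-\log\Lambda$.

The derivative of an expectation over $T$ is the sum of the expected increments from adding each vertex. By the matrix determinant lemma and concavity of the logarithm,
$$\varphi'(t)=\frac1n\sum_u\mathbb E\log\det\big(I_m+\Lambda W_u^\top K_{T\setminus u}W_u\big)\le\log(1+\Lambda\psi(t)).$$

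Suppose first that $\gamma(1)\le4/\log\Lambda$. Then Claim 2 yields
$$\mathbb EF(W(\alpha))\le\int_0^1\log(1-t+\theta)\,dt,\qquad \theta=\eta^2+\frac4{\log\Lambda}+\frac1k+\frac{\sqrt{2\delta}}\eta.$$
The integral tends to $-1$ as $\theta\to0$. Since $1/k\le\delta$, choosing first $\eta$ and then $\delta$ small makes it at most $-1+\varepsilon$.

Suppose instead that $\gamma(1)>4/\log\Lambda$. For all $s\ge0$,
$$\log(1+s)\le(1+\log(1+\Lambda))\frac s{1+s}+\frac s\Lambda.\tag{5}$$
For $s\le\Lambda$, this holds even without the last term, because $(1+s)\log(1+s)\le s\log(1+\Lambda)+s$. For $s>\Lambda$, combine the case $s=\Lambda$ with $\log(1+s)\le\log(1+\Lambda)+s/\Lambda$.

Apply (5) to the eigenvalues of $\Lambda W_UW_U^\top$. Since $\mathbb E\operatorname{tr}W_UW_U^\top\le n$ by (4), we get
$$\varphi(1)\le(1+\log(1+\Lambda))(1-\gamma(1))+1.$$
Therefore $\mathbb EF(W(\alpha))\le3-\gamma(1)\log\Lambda<-1$. ∎

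## 5 One choice of bases defeats all strategies – Proof of Theorem 7

Take $\eta,\delta$ from Theorem 6. In this section, implied constants depend on $\varepsilon$ but not on $M$ or the instance.

**Localizing the volume.** For fixed $a$, each coordinate lies in at most $k$ of the sets $C_{u,a}$. Hence $\|W(\alpha)\|\le L\sqrt k$ for all rotations and strategies. Choose a polynomial $q$, of degree $r$, that is within $\varepsilon$ of $\log(\eta^2+s)$ on $[0,L^2k]$. Set
$$f_y=\frac1{|\Gamma_y|}\operatorname{tr}\big(P_{\Gamma_y}\,q(W(\alpha)W(\alpha)^\top)\big).$$
The average of the $f_y$ is within $\varepsilon$ of $F(W(\alpha))$. The block $W_u$ is supported on the rows $N_u$, so $f_y$ depends only on the blocks $W_u$ with $u$ at distance less than $2r$ from $y$.

Greedily color $U$ with $O(1)$ colors so that distinct vertices at distance at most $4r$ get distinct colors. Use one matrix $R_{c,a}$ as $R_{u,a}$ for all $u$ of color $c$. If the $R_{c,a}$ are independent and Haar distributed, then each $f_y$ has the same law as in Theorem 6. Write $\bar f_y(\alpha)$ for its expectation.

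The function $f_y$ is determined by the *type* of $y$: its ball of radius $2r$, with the colors, edge orderings and maps $\pi_e$. There are $O(1)$ possible types.

**A union bound.** The relevant blocks $W_u$ are $O(1)$-Lipschitz functions of the rotations and of $\alpha$. Their operator norms are bounded, so the same holds for the polynomial $q$ evaluated at them. Since $|\operatorname{tr}(P_{\Gamma_y}Z)|\le|\Gamma_y|^{1/2}\|Z\|_F$ for every $Z$, the function $f_y$ is $O(M^{-1/2})$-Lipschitz in both arguments. By (1), for a fixed type and a fixed $\alpha$,
$$\Pr[f_y>\bar f_y(\alpha)+\varepsilon]\le e^{-\Omega(M^2)}.$$

Only $O(M)$ vectors $\alpha_{u,j}$ affect $f_y$. Rounding each of them to a sufficiently fine net of constant size changes $f_y$ and $\bar f_y$ by at most $\varepsilon$. There are $e^{O(M)}$ rounded strategies. So, with probability tending to 1 as $M\to\infty$, we have $f_y\le\bar f_y(\alpha)+3\varepsilon$ for all types and all $\alpha$.

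Next let $a\ne a'$. Given $R_{c,a'}$, the number $\langle Q_{u,a}e_j,Q_{u,a'}e_j\rangle$ is the inner product of a uniform unit vector in $\mathbb R^m$ with a fixed vector of norm at most 1. Its absolute value exceeds $\varepsilon/(2L)$ with probability $e^{-\Omega(M)}$. Only $O(M)$ distinct events of this kind arise over all types.

Fix $M$ large and an outcome satisfying all these bounds. Strategies range over a compact set, so we may perturb the $R_{c,a}$ to rational matrices in $SO(m)$ without zero entries, such that for all types and strategies
$$f_y\le\bar f_y(\alpha)+4\varepsilon,\qquad |\langle Q_{u,a}e_j,Q_{u,a'}e_j\rangle|\le\varepsilon/L.\tag{6}$$
These matrices depend only on $\varepsilon$ and are built into the reduction. By Theorem 6, on an instance of value at most $\delta$ every strategy now satisfies
$$F(W(\alpha))\le-1+7\varepsilon.$$

**From strategies to colorings.** Put $\rho=\varepsilon\eta$. Let the columns of $Z$ be a $\rho$-coloring, and let the columns of $Z_0$ be their projections onto the lists. By (6), the Gram matrix of the $L$ generators of each list is at least $(1-\varepsilon)I$. Hence $Z_0=(1-\varepsilon)^{-1/2}W(\alpha)$ for some strategy $\alpha$. By Lemma 1(a),
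$$\frac1n\log\det(Z)^2\le F(Z)\le F(Z_0)+\varepsilon\le F(W(\alpha))+\log\frac1{1-\varepsilon}+\varepsilon\le-1+10\varepsilon.\qquad∎$$

## 6 From lists to structural equations – Proof of Theorem 8

**Giving each list its own variable.** The restrictions of the generators $Q_{u,a}e_j$ to blocks $\Gamma_y\subseteq N_u$ come from a fixed finite set of nonzero vectors. A generic rational rotation maps all of these to vectors without zero entries. Apply this rotation in every block. It preserves volumes and distances, and afterwards each generator of $V_{u,j}$ is nonzero on all of $N_u$.

The sets $\bigcup_{e\ni u}\Gamma_{e,1}$ have size $m$ and partition $\Gamma$. Use them to identify the pairs $(u,j)$ with the elements of $\Gamma=[n]$. Writing $d=km$, we now have lists $V_i\subseteq\mathbb R^{N_i}$, where $i\in N_i$, $|N_i|=d$, and every coordinate lies in $d$ of the sets $N_i$. In the YES case, Theorem 5 gives an orthonormal basis $z_i\in V_i$ with $z_i(i)\ne0$.

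Let $\Pi_i$ be the orthogonal projection onto the complement of $V_i$ in $\mathbb R^{N_i}$, extended by zeros. It is a rational matrix.

**The data.** Greedily split $[n]$ into at most $d^2$ classes, each with pairwise disjoint sets $N_i$. Cut the classes into *batches* of size at most $\lceil d/\varepsilon\rceil$. There are at most $\varepsilon n/d+d^2$ batches.

For each batch $\beta$ and each $s\in[d]$, introduce an auxiliary variable $\zeta_{\beta,s}$. Its loading vector $H_{\beta,s}\in\mathbb R^n$ is the sum, over $i\in\beta$, of the column of $\Pi_i$ indexed by the $s$-th element of $N_i$. Let $H$ have these vectors as columns. The total number of variables is
$$p\le(1+\varepsilon)n+d^3\le(1+2\varepsilon)n$$
for large $n$. Put
$$\Phi=\begin{pmatrix}I&H/\rho\\0&I\end{pmatrix},\qquad S=\Phi\Phi^\top.$$
Thus $S$ is the covariance of $(\xi+H\zeta/\rho,\ \zeta)$ for independent standard Gaussian vectors $\xi$ and $\zeta$, and $\det S=1$. The entries of $H$ are bounded, and so is the number of nonzero entries in each row and column. Hence $\|\Phi\|$ and $\|\Phi^{-1}\|$ are bounded.

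**The graph.** Auxiliary variables have no parents. If $i\in[n]$ lies in batch $\beta$, its parents are:

- the other elements of $N_i$;
- each $\zeta_{\beta',s}$ with $\beta'\ne\beta$ whose loading vector is nonzero somewhere on $N_i$.

All in-degrees and out-degrees are bounded.

A row with the support allowed for $i$ has the form $a_i=(z,c)$, where $z\in\mathbb R^{N_i}$ and $c$ holds the coefficients of the auxiliary variables. We have
$$\Phi^\top a_i=(z,\ H^\top z/\rho+c).\tag{7}$$
On the coordinates of $i$'s own batch, $c$ vanishes. On these same coordinates $H^\top z$ lists the entries of $\Pi_iz$, because the sets $N_{i'}$ within a batch are disjoint. Therefore
$$a_i^\top Sa_i\ge\|z\|^2+\|\Pi_iz\|^2/\rho^2.\tag{8}$$

*Proof of (a).* Take $z=z_i$ and $c=-H^\top z_i/\rho$. Since $\Pi_iz_i=0$, the vector $c$ is supported on parents of $i$. Give each auxiliary variable its standard unit row. By (7), the vectors $\Phi^\top a_i$ are orthonormal, so $ASA^\top=I$. The diagonal of $A$ is nonzero, and Lemma 2 applies.

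*Proof of (b).* Let $A$ be feasible. By (8), the $z$-parts of its first $n$ rows form a $\rho$-coloring. The matrix $A$ is block triangular, and its auxiliary block is diagonal with entries in $[-1,1]$. Since $\det S=1$, the number $\det(ASA^\top)^{1/2}$ is at most the volume of this coloring. Lemma 2 finishes the proof. ∎

## 7 Correlated errors – Proof of Theorem 3

The covariance graph model of an undirected graph $G$ consists of the positive definite $\Sigma$ with $\Sigma_{ij}=0$ for all distinct nonadjacent $i,j$. We again use the deficit (2). Here the model itself is a vector coloring: $\Sigma$ is a Gram matrix in which nonadjacent vertices receive orthogonal vectors.

**Theorem 9.** *Fix $C,c\ge1$ with $c$ an integer. Given a covariance graph model, a matrix $S$ and a number $t$, it is NP-hard to distinguish $\ell^*\le t$ from $\ell^*>Ct+p^c$.*

*Proof.* For every $K\ge4$, it is NP-hard to distinguish $\chi(G_0)\le K$ from $\chi(G_0)\ge\binom K{\lfloor K/2\rfloor}$ [KOWZ23]. Take $K=2^\kappa$ for a large constant $\kappa$.

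Let $G_1$ have as vertices the ordered pairs $(x,y)$ of adjacent vertices of $G_0$, with $(x,y)$ joined to every $(y,z)$. Let $G$ be the complement of $G_1$, and let $p$ be its number of vertices, which we may assume is large. Put
$$S=\mathbf 1\mathbf 1^\top+\eta I,\qquad \eta=2^{-p^c}.$$
If $\lambda_1,\dots,\lambda_p$ are the eigenvalues of $\Sigma^{-1}S$, then $2\ell(\Sigma)=\sum_i(\lambda_i-1-\log\lambda_i)$. Every term is nonnegative.

*Completeness.* Write the $K$ colors of $G_0$ in binary. Color $(x,y)$ by the first position at which the colors of $x$ and $y$ differ, together with the bit of $x$ there. This properly colors $G_1$ with $2\kappa$ colors. If $\mathbf 1_s$ are the indicator vectors of the classes, then
$$\Sigma=2\kappa\sum_s\mathbf 1_s\mathbf 1_s^\top+\eta I$$
is in the model. The matrix $\Sigma-S$ is PSD, with rank at most $2\kappa$ and norm at most $2\kappa p$. So all $\lambda_i$ lie in $[(1+2\kappa p/\eta)^{-1},1]$, and at most $2\kappa$ of them differ from 1. Hence
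$$\ell^*\le\kappa\log(1+2\kappa p/\eta)\le2\kappa\log(1/\eta).$$

*Soundness.* Put $r=\kappa^2$ and $\theta=1/(8r)$, and let $\Sigma$ be in the model. We first show that the $(r+1)$-st largest eigenvalue of its correlation matrix exceeds $\theta$.

Suppose it does not. Keeping the top $r$ eigenvalues changes each entry by at most $\theta$. This gives vectors $v_{xy}\in\mathbb R^r$ with
$$1-\theta\le\|v_{xy}\|^2\le1,\qquad|\langle v_{wx},v_{xy}\rangle|\le\theta.$$
For each $x$, choose a basis of largest volume from among the vectors $v_{wx}$, and pad it with zeros to length $r$. By Cramer's rule, every $v_{wx}$ is a combination of this basis with coefficients in $[-1,1]$. Round the basis vectors to a $\theta$-net of the unit ball of size at most $(24r)^r$, and color $x$ by the rounded list.

If adjacent $x,y$ had the same color, each basis vector of $y$ would have inner product at most $3\theta$ with $v_{xy}$ in absolute value. Expanding $v_{xy}$ in that basis would give $\|v_{xy}\|^2\le3r\theta<1-\theta$. So the coloring is proper, and $\chi(G_0)\le(24r)^{r^2}$. For large $\kappa$ this is less than $\binom K{K/2}$, a contradiction.

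Now suppose $\ell(\Sigma)\le\frac r8\log(1/\eta)$. Since $\lambda-1-\log\lambda\ge\lambda/2-1$, the largest $\lambda_i$ is at most $\bar\lambda=\frac r2\log(1/\eta)+2$. Thus $\Sigma\succeq S/\bar\lambda$, and all diagonal entries of $\Sigma$ are at least $1/\bar\lambda$.

It follows that $x^\top\Sigma x\ge(\theta/\bar\lambda)\|x\|^2$ on a subspace of dimension $r+1$. On its intersection with $\mathbf 1^\perp$ we have $x^\top Sx=\eta\|x\|^2$. By the Courant–Fischer theorem, at least $r$ of the $\lambda_i$ are at most $\eta\bar\lambda/\theta\le\sqrt\eta$. Then
$$\ell(\Sigma)\ge\frac r2\Big(\frac12\log\frac1\eta-1\Big)>\frac r8\log\frac1\eta,$$
a contradiction. Hence $\ell^*\ge\frac{\kappa^2}8\log(1/\eta)$. The theorem follows with $t=2\kappa p^c$ and $\kappa$ large. ∎

Every class of mixed graphs that contains the purely bidirected graphs inherits this hardness. Examples are ancestral graphs and bow-free acyclic path diagrams.

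## 8 The approximation algorithm

We return to directed graphs with independent errors. For PSD $p\times p$ matrices $Z=(Z_1,\dots,Z_p)$, the *mixed discriminant* $\operatorname{MD}(Z)$ is the coefficient of $y_1\cdots y_p$ in $\det(\sum_iy_iZ_i)$. It is linear and monotone in each $Z_i$. The *capacity* is
$$\operatorname{Cap}(Z)=\inf\Big\{\det\Big(\sum_ie^{s_i}Z_i\Big):\sum_is_i=0\Big\}.$$
If $Z_i=a_ia_i^\top$, both quantities equal $\det(A)^2$. We use two results.

- $\operatorname{MD}(Z)\ge(p!/p^p)\operatorname{Cap}(Z)$ [Gur08].
- For rational PSD matrices, $\operatorname{MD}$ has a fully polynomial randomized approximation scheme [CL26, Corollary C.13].

**Theorem 10.** *Given $G$ and $S$, a randomized polynomial-time algorithm outputs rational $B,\Omega$ that satisfy $\ell(\Sigma)\le\ell^*+p/2$ with probability at least $2/3$.*

*Proof.* Let $\mathrm{OPT}$ be the maximum of $\det(A)^2$ over feasible $A$. Diagonal matrices show that $\mathrm{OPT}\ge\prod_iS_{ii}^{-1}$. Below, "poly" means polynomial in the input length.

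*Relaxation.* Let $\mathcal Z$ be the convex set of PSD tuples in which $Z_i$ is supported on the rows and columns of $i$ and its parents, and $\operatorname{tr}(SZ_i)\le1$. All these matrices have norm at most $2^{\mathrm{poly}}$. For $\tau=2^{-\mathrm{poly}}$, define
$$g(Z)=\log\operatorname{Cap}(Z_1+\tau I,\dots,Z_p+\tau I).$$
The function $g$ is an infimum of concave functions, hence concave, and $\max_{\mathcal Z}g\ge\log\mathrm{OPT}$.

Evaluating $g$ is a convex minimization in $s$, because the determinant is a polynomial in the $e^{s_i}$ with nonnegative coefficients. The determinant is at least $(\tau e^{\max_is_i})^p$, so the minimizer has polynomially bounded entries. Also, $g$ is $(1/\tau)$-Lipschitz in each $Z_i$ in trace norm. The ellipsoid method [GLS88] therefore finds a rational $Z\in\mathcal Z$ with $g(Z)\ge\log\mathrm{OPT}-0.1$ in polynomial time.

By multilinearity, removing the terms $\tau I$ changes $\operatorname{MD}$ by at most $\tau2^{\mathrm{poly}}$, with an exponent independent of $\tau$. For small enough $\tau$, Gurvits's inequality gives
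$$\operatorname{MD}(Z)\ge e^{-0.2}\,\frac{p!}{p^p}\,\mathrm{OPT}.$$

*Rounding.* A rational $LDL^\top$ factorization writes $Z_i=\sum_l\omega_lZ_{i,l}$. Here the $Z_{i,l}$ are rational PSD matrices of rank one with the allowed support, $\operatorname{tr}(SZ_{i,l})=1$, $\omega_l>0$, and $\sum_l\omega_l\le1$. By linearity, replacing $Z_i$ by some $Z_{i,l}$ does not decrease $\operatorname{MD}$.

For $i=1,\dots,p$, estimate all these alternatives within a factor $e^{\pm0.1/p}$ and take the best. With probability at least $2/3$ all estimates are accurate, and the total loss is at most a factor $e^{0.2}$.

We end with $Z_i=v_iv_i^\top/(v_i^\top Sv_i)$ for rational vectors $v_i$. Perturb any zero entry $v_i(i)$ by $2^{-\mathrm{poly}}$, losing at most another factor $e^{0.1}$. Output
$$B_{ij}=-\frac{v_i(j)}{v_i(i)}\quad(j\ne i),\qquad \Omega_{ii}=\frac{v_i^\top Sv_i}{v_i(i)^2}.$$
The corresponding matrix $A$ has $a_i^\top Sa_i=1$ for all $i$. Since $p!\ge e(p/e)^p$,
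$$\det(A)^2\ge e^{-0.5}\,\frac{p!}{p^p}\,\mathrm{OPT}\ge e^{-p}\,\mathrm{OPT}.$$
The formula in Section 3 now gives $\ell(\Sigma)\le\ell^*+p/2$. ∎

## 9 Discussion and open problems

Theorems 4 and 10 place the threshold for fitting linear feedback models at one half of a unit of log-likelihood per variable, assuming $\mathrm{NP}\not\subseteq\mathrm{BPP}$. In the hard instances the distribution itself is easy to learn, since the sample covariance estimates it well. The difficulty lies in finding structural parameters that explain it.

Our graphs have large constant degree and many cycles of length two. We do not know the threshold for in-degree two, or for graphs without such cycles. We have also used the usual convention that $I-B$ need only be invertible. Our completeness proof does not give a matrix $B$ of spectral radius below one, so it does not cover models that are required to be dynamically stable.

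Two algorithmic questions remain. One is whether the rounding in Section 8 can be made deterministic. The other is to find the best approximation ratio for covariance graph models, which by Theorem 9 must grow with $p$.
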